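\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Ner}{\cat{Ner}}
\newcommand{\NCAT}{\Ner\text-\cat{CAT}}
\newcommand{\col}{{\textstyle\int}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[subsection]{Remark}
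\newtheorem{Ex}[subsection]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Theories, nervous monads and absolute completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner showed that the Lawvere theory of a finitary monad on $\Set$ is its completion, as a one-object category enriched in finitary endofunctors, under a class of absolute colimits. He predicted that other monad--theory correspondences would arise likewise from other bicategories of functors. We extend his theorem, with its functorial semantics, to every small dense subcategory of arities in a complete enriched category, using a virtual bicategory as base. We then ask when a locally cocomplete $2$-category of functors can serve instead. For a locally presentable category which is pointed or locally connected, this happens precisely when the arities are eleutheric, subject in the second case to a proviso on the initial object which cannot be omitted. For globular theories no $2$-category of functors and natural transformations will do, since nervousness is not a property of the underlying endofunctor of a monad.
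\end{abstract}

\maketitle

\section{Introduction}

Algebraic structure on sets can be specified by a Lawvere theory~\cite{Lawvere} or by a finitary monad, and the two specifications are equivalent~\cite{Linton}. After a series of generalisations~\cite{Power,NP,LR,BMW,LW}, Bourke and Garner~\cite{BG} found the largest equivalence of this kind. For any locally presentable enriched category $\E$, and any small dense subcategory $\A$ of \emph{arities}, it takes the form
\begin{equation}\label{eq:main}
\cat{Mnd}_\A(\E)\simeq\cat{Th}_\A(\E).
\end{equation}
On the right are the theories whose operations and equations have arities in $\A$. On the left are the \emph{nervous} monads, those which satisfy the conclusion of Weber's nerve theorem~\cite{Weber}. Local presentability has since been relaxed in~\cite{LP2}, and the equivalence recast in terms of relative monads in~\cite{Arkor,AMnerve}.

Garner~\cite{Garner} explained the classical case by enriching in the monoidal category of finitary endofunctors of $\Set$. A finitary monad is then a one-object category, and its Lawvere theory is its completion under certain absolute colimits. The agreement of algebras with models, in any category with finite powers, is the universal property of the completion. He predicted that the generalisations then known, including the monads with arities of~\cite{BMW}, could be explained in the same way by other monoidal categories or bicategories of functors. Garner and Power~\cite{GP} confirmed this for finitary monads on locally finitely presentable enriched categories, and to our knowledge the explanation has not been carried further. For~\eqref{eq:main}, even the first step is in doubt: Lucyshyn-Wright and Parker~\cite[Section~1]{LP2} record that it is not known whether the nervous monads are precisely the monads in a suitable $2$-category.

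This article has two main results. The first, Theorem~\ref{thm:A}, extends the theorems of~\cite{Garner,GP} to all arities. We describe a base $\Ner$ over which:
\begin{enumerate}
\item Nervous monads are the one-object categories;
\item The theory of a monad is obtained by completing it under a class of absolute tensors; and
\item The universal property of the completion identifies algebras with models in an arbitrary enriched category.
\end{enumerate}
Nothing is required of $\A$ beyond smallness and density. The $1$-cells of $\Ner$ are certain profunctors, which need not be closed under composition; so $\Ner$ is only a \emph{virtual} bicategory. Once this is allowed, the proof is short, and follows the plan of~\cite{Garner,GP}.

One would prefer a genuine $2$-category of functors, as Garner predicted, and our second result determines when there is one. The bases of~\cite{Garner,GP} contain the adjunction $(\thg)\cdot a\dashv\E(a,\thg)$ for each arity $a$, which is what supplies the absolute tensors, and their $1$-cells are closed under colimits. We call a $2$-category with these properties a \emph{base of functors}. A base of functors whose monads on $\E$ are the nervous ones is easily constructed when $\A$ is \emph{eleutheric} in the sense of~\cite{LW,LP1}. Theorem~\ref{thm:B} is the converse:
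\begin{quote}
\emph{Let $\E$ be an ordinary locally presentable category which has a zero object or is locally connected. In the second case suppose that, if $\A$ contains an initial object, then it also contains an object with at least two components. If there is a base of functors all of whose monads on $\E$ are nervous, then $\A$ is eleutheric.}
\end{quote}
This applies to groups, modules, posets, small categories and all presheaf categories. The difficulty is that the hypothesis concerns only monads, in which operations are applied to their own outputs, whereas the conclusion concerns arbitrary functors. We separate inputs from outputs by testing nervousness on algebras of the forms $Y\times Z$ and $Y+2$.

In the final section we examine the hypotheses. When the arities are connected, no condition on the base is needed: unless $\A$ is eleutheric, a single endofunctor carries both a nervous and a non-nervous monad structure. This is the case for the globular theories which motivated~\cite{BG}. Garner's prediction also fails for monads with arities, even if closure under colimits is not demanded. On the other hand, the displayed statement becomes false if the proviso on the initial object is deleted; we give a counterexample in the actions of a three-element monoid.

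Our negative results concern bases which act on $\E$ by functors, and are proved for unenriched $\E$. We do not treat the \textsc{prop}s of Mac Lane, which also appear in Garner's prediction.

\section{Nervous monads and their algebras via enriched categories}

\subsection{Arities, theories and nervous monads}
Let $\V$ be a complete and cocomplete symmetric monoidal closed category with unit $I$; we follow~\cite{Kelly} for $\V$-category theory. A \emph{category with arities} $x=(\E,\A)$ is a complete $\V$-category $\E$ with a small full subcategory $\A$ for which the $\V$-functor
\[
N\colon\E\to[\A^\op,\V],\qquad NX=\E(\thg,X)
\]
is fully faithful. The presheaves in its essential image are the \emph{nerves}. They include the representables and are closed under limits. We write $\A_x$ for $\A$ when necessary. The simplest example is $\cat 1=(\V,\{I\})$, for which every presheaf is a nerve.

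An \emph{$x$-object} in a $\V$-category $\C$ is a $\V$-functor $X\colon\A^\op\to\C$ such that $\C(C,X\thg)$ is a nerve for every $C\in\C$. As nerves are closed under cotensors, the $x$-objects in $\V$ are just the nerves. A \emph{theory} is an $x$-object $J\colon\A^\op\to\cat T$ which is the identity on objects. Theories and the $\V$-functors under $\A^\op$ form the category $\cat{Th}_\A(\E)$; note that $\cat T$ is the opposite of what is called a theory in~\cite{BG}. A \emph{model} of $\cat T$ in $\C$ is a $\V$-functor $G\colon\cat T\to\C$ such that $GJ$ is an $x$-object. Models and $\V$-natural transformations form a category $\cat{Mod}(\cat T,\C)$.

A $\V$-monad $\mathsf T$ on $\E$ has an associated theory $\cat T$, the opposite of the $\V$-category of free algebras on arities; thus $\cat T(a,b)=\E(b,Ta)$. Homming out of these free algebras gives a $\V$-functor $N_{\mathsf T}\colon\E^{\mathsf T}\to[\cat T,\V]$ with $[J,1]N_{\mathsf T}\cong NU$, where $U\colon\E^{\mathsf T}\to\E$ is forgetful. The monad is \emph{nervous} if $N_{\mathsf T}$ is fully faithful and its essential image consists of the models in $\V$. We take as given the following result of~\cite[Section~4]{BG}.
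\begin{enumerate}[(N1)]
\item If $\V$ and $\E$ are locally presentable, then $\mathsf T\mapsto\cat T$ is an equivalence from the category $\cat{Mnd}_\A(\E)$ of nervous monads to $\cat{Th}_\A(\E)$.
\end{enumerate}
By~\cite{LP2}, the same conclusion holds whenever every theory has free algebras.

\subsection{The base $\Ner$}
Fix any collection $\mathfrak A$ of categories with arities. These are the objects of a bicategory $\cat{Prof}$, in which a $1$-cell $x\to y$ is a $\V$-functor $F\colon\A_y^\op\otimes\A_x\to\V$, the identity on $x$ is the hom-functor of $\A_x$, and
\[
(G\otimes F)(c,a)=\col^{b}\,G(c,b)\otimes F(b,a).
\]
We let $\Ner$ consist of the $1$-cells $F$ for which every $F(\thg,a)$ is a nerve. Equivalently, these are the $\V$-functors $\A_x\to\E_y$. They include the identities, but are not in general closed under $\otimes$. With the maps $F_n\otimes\dots\otimes F_1\to G$ as $2$-cells they form a virtual bicategory, over which one may enrich~\cite{Leinster,AMpsh}.

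We need none of the general theory of such enrichment. A \emph{$\Ner$-category} is simply a category enriched in the bicategory $\cat{Prof}$, as in~\cite{StreetE}, whose homs lie in $\Ner$. It thus comprises:
\begin{enumerate}[(i)]
\item Objects $X,Y,\dots$, each with an \emph{extent} $|X|\in\mathfrak A$;
\item $1$-cells $\M(X,Y)\colon|X|\to|Y|$ of $\Ner$; and
\item Maps $\M(Y,Z)\otimes\M(X,Y)\to\M(X,Z)$ and $1_{|X|}\to\M(X,X)$, which are associative and unital.
\end{enumerate}
A \emph{functor} $F\colon\M\to\N$ preserves extents, and has maps $\M(X,Y)\to\N(FX,FY)$ which preserve composition and identities. A \emph{transformation} $F\Rightarrow F'$ is a family of maps $1_{|X|}\to\N(FX,F'X)$ for which the two induced maps $\M(X,Y)\to\N(FX,F'Y)$ agree. This defines a $2$-category $\NCAT$. If $\cat 1\in\mathfrak A$, then the objects of extent $\cat 1$ in $\M$ form its \emph{underlying $\V$-category} $\M_{\cat 1}$.

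\subsection{Collages}
The \emph{collage} of a $\Ner$-category $\M$ is the $\V$-category $\col\M$ whose objects are the pairs $(X,a)$ with $a\in\A_{|X|}$, whose homs are
\[
\col\M\bigl((X,a),(Y,b)\bigr)=\M(X,Y)(b,a),
\]
and whose composition is that of $\M$. The identity of $X$ defines a $\V$-functor $\hat X\colon\A_{|X|}^\op\to\col\M$ sending $a$ to $(X,a)$. By the unit laws, the functoriality of $\M(X,Y)(b,a)$ in $a$ and $b$ is given by composition with $\hat X$ and $\hat Y$. So the condition that the homs lie in $\Ner$ says that each $\hat Y$ is a $|Y|$-object.

In the other direction, let $\C$ be a $\V$-category and let $\Ss$ be given by a class of $x$-objects in $\C$ for each $x\in\mathfrak A$. The members of $\Ss$ are the objects of a $\Ner$-category $\Gamma(\C,\Ss)$, with homs $(b,a)\mapsto\C(Xa,Yb)$. We write $\Gamma\C$ when $\Ss$ contains all $x$-objects for all $x\in\mathfrak A$.

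\begin{Prop}\label{prop:adj}
The category $\NCAT(\M,\Gamma(\C,\Ss))$ is naturally isomorphic to the category of $\V$-functors $G\colon\col\M\to\C$ such that $G\hat X\in\Ss$ for all $X\in\M$, and $\V$-natural transformations.
\end{Prop}
\begin{proof}
A functor $F$ consists of members $FX$ of $\Ss$ together with maps $\M(X,Y)(b,a)\to\C((FX)a,(FY)b)$. Put $G(X,a)=(FX)a$. Preservation of composition and identities says that these maps make $G$ a $\V$-functor with $G\hat X=FX$. Their naturality in $a$ and $b$ is then automatic, since on both sides $\A_{|X|}$ and $\A_{|Y|}$ act by composition.

By the Yoneda lemma, the component at $X$ of a transformation $F\Rightarrow F'$ is a family of maps $G(X,a)\to G'(X,a)$, $\V$-natural in $a$. The axiom for a transformation is $\V$-naturality over the whole of $\col\M$, which includes $\V$-naturality in $a$.
\end{proof}

\subsection{Monads as one-object $\Ner$-categories}
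A monad $\mathsf T$ on $\E$ yields a $\Ner$-category $\Sigma\mathsf T$ with one object, of extent $x=(\E,\A)$. Its hom is $(b,a)\mapsto\E(b,Ta)$, with Kleisli composition, so that $\col\Sigma\mathsf T=\cat T$. The next result is not new in substance: a one-object $\Ner$-category is a monad relative to $\A\to\E$ in the sense of~\cite{ACU}, presented by a profunctor as in~\cite{AMnerve}.

\begin{Prop}\label{prop:one}
Taking collages is an equivalence from the category of one-object $\Ner$-categories of extent $x$ to $\cat{Th}_\A(\E)$. Whenever the conclusion of \textup{(N1)} holds, $\Sigma$ is therefore an equivalence from $\cat{Mnd}_\A(\E)$ to the former category. For nervous $\mathsf T$, the category of $\mathsf T$-algebras is equivalent to $\NCAT(\Sigma\mathsf T,\Gamma\V)$.
\end{Prop}
\begin{proof}
If $X$ is the only object of $\M$, then $\hat X$ is a theory. The inverse construction sends $J\colon\A^\op\to\cat T$ to $\Gamma(\cat T,\{J\})$, and morphisms correspond by Proposition~\ref{prop:adj}. The same proposition identifies $\NCAT(\Sigma\mathsf T,\Gamma\V)$ with $\cat{Mod}(\cat T,\V)$, which for nervous $\mathsf T$ is equivalent to the category of algebras.
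\end{proof}

\section{Representable $\Ner$-categories}

\subsection{Tensors}
Let $X\in\M$ have extent $x$, and let $F\colon x\to y$ in $\Ner$. As usual for enrichment in $\cat{Prof}$, a \emph{tensor} of $X$ by $F$ is an object $Z$ of extent $y$ and a map $u\colon F\to\M(X,Z)$ such that the induced maps
\begin{equation}\label{eq:tensor}
\M(Z,Y)(c,b)\to[\A_x,\V]\bigl(F(b,\thg),\M(X,Y)(c,\thg)\bigr)
\end{equation}
are invertible for all $Y$, $b$ and $c$.

A \emph{morphism of arities} $f\colon y\to x$ is a $\V$-functor $\A_y\to\A_x$ such that restriction along $f^\op$ takes nerves to nerves. It determines a $1$-cell $f^\ast\colon x\to y$ of $\Ner$, with $f^\ast(b,a)=\A_x(fb,a)$. The morphisms $\cat 1\to x$ are exactly the objects of $\A_x$.

\begin{Prop}\label{prop:tensor}
Maps $u\colon f^\ast\to\M(X,Z)$ correspond to $\V$-natural transformations $\bar u\colon\hat Xf^\op\Rightarrow\hat Z$, and $u$ is a tensor if and only if $\bar u$ is invertible. Tensors by $f^\ast$ are therefore absolute: every $\Ner$-functor preserves them.
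\end{Prop}
\begin{proof}
The correspondence is the Yoneda lemma. This also identifies~\eqref{eq:tensor} with the map $\col\M(\hat Zb,\hat Yc)\to\col\M(\hat Xfb,\hat Yc)$ given by composition with $\bar u_b$. Every object of the collage is of the form $\hat Yc$, so these maps are all invertible just when each $\bar u_b$ is. Finally, a $\Ner$-functor $H$ induces a $\V$-functor between collages, which carries $\hat X$ to $\widehat{HX}$ and preserves isomorphisms.
\end{proof}

\subsection{Representability and sieves}
Following~\cite{Garner}, we call $\M$ \emph{representable} if it has all tensors by $f^\ast$, for all morphisms of arities $f$ between members of $\mathfrak A$. Such $\M$ span a full sub-$2$-category $\NCAT_{\mathrm{rep}}$.

To describe it, we adapt a notion from~\cite{GP}. A \emph{sieve} on a $\V$-category $\C$ is a class $\Ss$ of $x$-objects, for $x\in\mathfrak A$, such that:
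\begin{enumerate}[(i)]
\item $\Ss$ is closed under isomorphism, and under $X\mapsto Xf^\op$ for morphisms of arities $f$;
\item Each object of $\C$ is isomorphic to some $Xa$ with $X\in\Ss$.
\end{enumerate}
We write $\cat{SIEVE}$ for the $2$-category of $\V$-categories with a sieve, sieve-preserving $\V$-functors, and $\V$-natural transformations. A collage $\col\M$ is given the sieve of all diagrams isomorphic to some $\hat Xf^\op$.

\begin{Prop}\label{prop:sieve}
There is a $2$-adjunction $\col\dashv\Gamma\colon\cat{SIEVE}\to\NCAT$, and $\Gamma$ is a biequivalence from $\cat{SIEVE}$ to $\NCAT_{\mathrm{rep}}$.
\end{Prop}
\begin{proof}
A $\V$-functor $G\colon\col\M\to\C$ preserves sieves just when each $G\hat X$ lies in $\Ss$. So the adjunction is Proposition~\ref{prop:adj}.

The counit $\varepsilon\colon\col\Gamma(\C,\Ss)\to\C$ sends $(X,a)$ to $Xa$. It is the identity on homs, and is essentially surjective by (ii). A pseudoinverse $\delta$ preserves sieves, because $\delta X=\delta\varepsilon\hat X\cong\hat X$ for $X\in\Ss$. Thus $\varepsilon$ is an equivalence in $\cat{SIEVE}$, and $\Gamma$ is an equivalence on hom-categories. For $Z=Xf^\op$ we have $\varepsilon\hat Xf^\op=\varepsilon\hat Z$, and hence $\hat Xf^\op\cong\hat Z$. So $\Gamma(\C,\Ss)$ is representable by Proposition~\ref{prop:tensor}.

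The unit $\M\to\Gamma\col\M$ sends $X$ to $\hat X$ and is the identity on homs. If $\M$ is representable, then every $\hat Xf^\op$ is isomorphic to some $\hat Z$. The unit is then essentially surjective, and so an equivalence.
\end{proof}

\section{The equivalence of nervous monads and theories}

\subsection{The representable completion}
Given a $\Ner$-category $\M$, let $L\M$ have as objects of extent $y$ the pairs $(X,f)$, where $X\in\M$ and $f\colon y\to|X|$ is a morphism of arities. Its homs are
\begin{equation}\label{eq:L}
L\M\bigl((X,f),(Y,g)\bigr)(d,c)=\M(X,Y)(gd,fc),
\end{equation}
with composition and identities induced from $\M$. These lie in $\Ner$ since $g$ is a morphism of arities. The construction is $2$-functorial, and $\M$ embeds in $L\M$ by $X\mapsto(X,1)$.

\begin{Prop}\label{prop:L}
$L$ is left biadjoint to the inclusion of $\NCAT_{\mathrm{rep}}$ in $\NCAT$. That is, $L\M$ is the free completion of $\M$ under the absolute tensors of Proposition~\ref{prop:tensor}.
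\end{Prop}
\begin{proof}
The functor $L\M\to\Gamma\col\M$ sending $(X,f)$ to $\hat Xf^\op$ is the identity on homs and essentially surjective. So it is an equivalence under $\M$, and $L\M$ is representable. By Proposition~\ref{prop:sieve}, any representable $\N$ is equivalent to some $\Gamma(\C,\Ss)$, and restriction along $\M\to L\M$ is then the composite
\[
\NCAT(L\M,\N)\simeq\cat{SIEVE}\bigl(\col\M,(\C,\Ss)\bigr)\simeq\NCAT(\M,\N).\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:A}
Let $x=(\E,\A)$ be any category with arities, and let $\mathfrak A$ contain $x$ and $\cat 1$.
\begin{enumerate}[(a)]
\item The assignment $\M\mapsto(L\M)_{\cat 1}$ is an equivalence from the one-object $\Ner$-categories of extent $x$ to $\cat{Th}_\A(\E)$.
\item For any monad $\mathsf T$ on $\E$, the $\V$-category $(L\Sigma\mathsf T)_{\cat 1}$ is its theory $\cat T$. Thus the equivalence~\eqref{eq:main} is given by completion under absolute tensors.
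\item For any $\V$-category $\C$, put $\cat{Alg}(\mathsf T,\C)=\NCAT(\Sigma\mathsf T,\Gamma\C)$. Then
\[
\cat{Alg}(\mathsf T,\C)\simeq\NCAT(L\Sigma\mathsf T,\Gamma\C)\simeq\cat{Mod}(\cat T,\C),
\]
pseudonaturally in $\mathsf T$, and in $\V$-functors $\C\to\D$ which preserve $y$-objects for all $y\in\mathfrak A$. If $\mathsf T$ is nervous, then $\cat{Alg}(\mathsf T,\V)$ is equivalent to the category of $\mathsf T$-algebras.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $X$ be the object of $\M$. The objects of extent $\cat 1$ in $L\M$ are the pairs $(X,a)$ with $a\in\A$, so~\eqref{eq:L} gives $(L\M)_{\cat 1}=\col\M$. For the identity monad this is $\A^\op$, and the unique functor $\Sigma\mathsf{Id}\to\M$ induces $\hat X\colon\A^\op\to\col\M$. Now (a) and (b) follow from Proposition~\ref{prop:one}.

For (c), every object of $\C$ is a $\cat 1$-object, so the class of all $y$-objects with $y\in\mathfrak A$ is a sieve, and $\Gamma\C$ is representable. The first equivalence is therefore Proposition~\ref{prop:L}. The first and third categories are isomorphic by Proposition~\ref{prop:adj}. Both comparisons are natural, and the last assertion is part of Proposition~\ref{prop:one}.
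\end{proof}

\begin{Rk}
Take $\V=\Set$ and $\mathfrak A=\{(\Set,\cat F)\}$, with $\cat F$ the finite cardinals. Then $\Ner$ is closed under composition, and is equivalent to Garner's base $[\cat F,\Set]$. Up to isomorphism, the morphisms of arities are the functors $n\times(\thg)$, with corresponding $1$-cells $(\thg)^n$, and the $x$-objects are the diagrams of powers $n\mapsto C^n$. By (i) and (ii), a sieve contains such a diagram for every $C$. So $\cat{SIEVE}$ is the $2$-category of categories with finite powers, and Propositions~\ref{prop:sieve} and~\ref{prop:L} become the representation and completion results of~\cite{Garner}. The setting of~\cite{GP} is obtained by letting $\mathfrak A$ consist of the locally finitely presentable $\V$-categories, with their finitely presentable objects as arities.
\end{Rk}

\section{Bases of functors}

We now ask when $\Ner$ can be replaced by a $2$-category of functors. From here on $\V$ and $\E$ are locally presentable, and the arities $\A$ are fixed.

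\subsection{Induced functors}\label{sec:induced}
For a $\V$-functor $F\colon\E\to\C$ with cocomplete codomain, put
\[
F^\flat Y=\col^{a\in\A}\,\E(a,Y)\cdot Fa.
\]
As in~\cite{BG}, we call $F$ \emph{induced} if the canonical map $\varepsilon\colon F^\flat\to F$ is invertible. The identity of $\E$ is induced, as is $\E(a,\thg)$ for $a\in\A$. Since $F\mapsto F^\flat$ preserves colimits, the induced functors are closed under colimits and retracts. They are also closed under postcomposition with cocontinuous functors. The formula shows that an induced functor is a colimit of functors $\E(a,\thg)\cdot C$, and that it preserves every colimit which $N$ preserves; in particular, it is accessible.

The arities are \emph{eleutheric}~\cite{LW,LP1} if $\E(b,G\thg)$ is induced for each $b\in\A$ and each induced $G\colon\E\to\E$. A monad \emph{has arities $\A$}~\cite{Weber,BMW} if $NT$ is induced. We will use three further results; the first two are from~\cite[Section~6]{BG}, and the third is~\cite[Theorem~4.10]{Weber}, enriched in~\cite[Section~7]{BG}.
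\begin{enumerate}[(N1)]\setcounter{enumi}{1}
\item Nervous monads are closed under colimits in the category of monads, and include the free monad on any endofunctor $\sum_{a\in\A}\E(a,\thg)\cdot X_a$.
\item If the induced endofunctors are closed under composition, then a monad is nervous just when its endofunctor is induced.
\item Every monad with arities $\A$ is nervous.
\end{enumerate}
An induced endofunctor is a coequaliser of functors of the form in (N2), so its free monad is nervous too.

\subsection{The definition}\label{sec:base}
A \emph{base of functors} $\W$ for $(\E,\A)$ is a $2$-category with two objects $\E$ and $\V$, kept distinct even if equal as categories. Its $1$-cells are certain $\V$-functors and its $2$-cells are all $\V$-natural transformations between them. We require that:
\begin{enumerate}[(i)]
\item For each $a\in\A$, the adjoint functors $(\thg)\cdot a\colon\V\to\E$ and $\E(a,\thg)\colon\E\to\V$ belong to $\W$;
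\item The $1$-cells are closed under isomorphism and small pointwise colimits.
\end{enumerate}
The finitary functors of~\cite{Garner,GP} are an example. Condition (i) is the mechanism by which the theory of a monad appears in those papers. It makes tensors by $\E(a,\thg)$ absolute~\cite{StreetA}. When these are adjoined to a monad $\mathsf T$, the new homs are the functors $\E(b,T(\thg\cdot a))$, whose values at $I$ are the homs of $\cat T$.

\begin{Prop}\label{prop:eleu}
If $\A$ is eleutheric, then there is a base of functors whose monads on $\E$ are precisely the nervous monads, and these are precisely the monads with arities $\A$.
\end{Prop}
\begin{proof}
For $\C,\D\in\{\E,\V\}$, let $F\colon\C\to\D$ belong to $\W$ if $FG$ is induced for every induced $G\colon\E\to\C$. These functors include the identities, and are closed under composition, isomorphism and colimits. They include $(\thg)\cdot a$ by cocontinuity, and $\E(a,\thg)$ because $\A$ is eleutheric. Hence they include every induced endofunctor of $\E$. Conversely, taking $G=1$ shows that each member of $\W(\E,\E)$ is induced. So (N3) applies and gives the first claim. If $T$ is induced, then so is each $\E(b,T\thg)$, and thus so is $NT$. With (N4), this gives the second.
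\end{proof}

\section{The necessity of eleutheric arities}

In the rest of the paper $\V=\Set$. Thus $F^\flat Y$ is the colimit of the objects $Fa$ over the category $\A/Y$ of maps $y\colon a\to Y$. A summand of an induced functor $\E\to\Set$ is induced, since a sum of functions is bijective only if each of them is. A representable $\E(d,\thg)$ is induced just when $d$ is a retract of an arity; for the forward implication, lift $1_d$ along $\varepsilon_d$.

\subsection{Testing for nervousness}
An accessible endofunctor $H$ of $\E$ generates a free monad $H^\ast$, whose algebras are the maps $HX\to X$. Its underlying functor is the colimit of a sufficiently long chain with $Z_0=0$ and $Z_{\alpha+1}=1_\E+HZ_\alpha$, continuous at limit ordinals~\cite{KellyT}. When $H=Q\cdot c$ for some $Q\colon\E\to\Set$, an algebra structure on $X$ is a function $QX\to\E(c,X)$. Our aim is to deduce that $Q$ is induced from the nervousness of $(Q\cdot c)^\ast$. The only consequence of nervousness which we need is the following, which is the easy half of the relative monadicity theorem~\cite{AMrel}.

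\begin{Lem}\label{lem:create}
Let $\mathsf T$ be nervous, let $D$ be a small diagram of $\mathsf T$-algebras, and let $\lambda\colon UD\Rightarrow X$ be a cocone in $\E$ such that $N\lambda$ is colimiting. Then $X$ has exactly one algebra structure for which the components of $\lambda$ are homomorphisms, and with this structure it is the colimit of $D$.
\end{Lem}
\begin{proof}
The colimit of $N_{\mathsf T}D$ restricts along $J$ to $NX$, and so is a model. By nervousness, its colimit cocone comes from a cocone of algebras under $D$. As $N$ is fully faithful, the underlying cocone is isomorphic to $\lambda$, and transport of structure gives existence.

Now take any structure of the stated kind. Since $[J,1]$ reflects colimits, $N_{\mathsf T}\lambda$ is colimiting, and hence so is $\lambda$ in $\E^{\mathsf T}$. Two such structures are thus related by an isomorphism commuting with $\lambda$. It is the identity, because $\lambda$ is also colimiting in $\E$.
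\end{proof}

Our first test uses products.

\begin{Lem}\label{lem:prod}
Let $Q\colon\E\to\Set$ be accessible, let $c\in\E$, and let $q\colon Q\Rightarrow\E(c,\thg)$ be natural. Suppose that each $Y\in\E$ admits a map to some $Z$ for which $\E(c,Z)$ has at least two elements. If $(Q\cdot c)^\ast$ is nervous, then $Q$ is induced.
\end{Lem}
\begin{proof}
Fix $Y$, and choose $s\colon Y\to Z$ as in the statement. Since $\E(c,Z)$ has at least two elements, it suffices to show that each $\varphi\colon Q^\flat Y\to\E(c,Z)$ factors uniquely through $\varepsilon_Y\colon Q^\flat Y\to QY$. Write $\varphi_y\colon Qa\to\E(c,Z)$ for the component of $\varphi$ at $y\colon a\to Y$. Make $a\times Z$ into an algebra by
\[
Q(a\times Z)\xrightarrow{Q\pi_1}Qa\xrightarrow{(q_a,\varphi_y)}\E(c,a)\times\E(c,Z)=\E(c,a\times Z).
\]
For each map $h$ of $\A/Y$, the map $h\times Z$ is a homomorphism, so we have a diagram of algebras indexed by $\A/Y$. The maps $y\times Z$ form a cocone with vertex $Y\times Z$. Its nerve is colimiting, since $NY$ is the colimit of the representables $Na$ and $(\thg)\times NZ$ preserves colimits of presheaves. By Lemma~\ref{lem:create}, there is a unique
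\[
\theta\colon Q(Y\times Z)\to\E(c,Y)\times\E(c,Z)
\]
making each $y\times Z$ a homomorphism. Put $\psi=\pi_2\circ\theta\circ Q(1_Y,s)$. For each $y$,
\[
\psi\circ Qy=\pi_2\circ\theta\circ Q(y\times Z)\circ Q(1_a,sy)=\varphi_y\circ Q\pi_1\circ Q(1_a,sy)=\varphi_y,
\]
so that $\psi\varepsilon_Y=\varphi$. If also $\psi'\varepsilon_Y=\varphi$, then $(q_Y,\psi')\circ Q\pi_1$ makes each $y\times Z$ a homomorphism. It is therefore equal to $\theta$, whence $\psi=\psi'\circ Q\pi_1\circ Q(1_Y,s)=\psi'$.
\end{proof}

\subsection{Locally connected categories}
An object $b$ is \emph{connected} if $\E(b,\thg)$ preserves small coproducts, and $\E$ is \emph{locally connected} if each object is a coproduct $b=\sum_{k\in K}b_k$ of connected ones, its \emph{components}. For $S\subseteq K$ we write $b_S=\sum_{k\in S}b_k$. Arguing one component at a time gives isomorphisms
\begin{align}
\E(b,X+Z)&\cong\textstyle\sum_{S\subseteq K}\E(b_S,X)\times\E(b_{K\setminus S},Z),\label{eq:sum}\\
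\E(b,R\cdot X)&\cong R^K\times\E(b,X),\label{eq:copower}
\end{align}
natural in $X,Z\in\E$ and in the set $R$. Let $2=1+1$, with global elements $t_0$ and $t_1$. If $c$ is not initial, then $\E(c,0)$ is empty, and the constant maps $c\to X+2$ at $t_0$ and $t_1$ are distinct. In particular, $Z=2$ then satisfies the hypothesis of Lemma~\ref{lem:prod}.

Our second test uses sums, and requires the following condition on the arities:
\begin{equation}\label{eq:dagger}
\text{$\E(b_S,\thg)$ is induced for each $b\in\A$ and each non-empty $S\subseteq K$.}
\end{equation}

\begin{Lem}\label{lem:sum}
Let $\E$ be locally connected and assume~\eqref{eq:dagger}. Let $Q\colon\E\to\Set$ be accessible with $Q0=\emptyset$, and suppose that the maps $QX\to Q(X+2)$ are the injections of a natural decomposition $Q(X+2)=QX+Q'X$. If $(Q\cdot c+H)^\ast$ is nervous for some non-initial $c$ and some accessible $H\colon\E\to\E$, then $Q$ is induced.
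\end{Lem}
\begin{proof}
Given $X$ and a function $\psi\colon QX\to\{0,1\}$, we define an algebra $[X,\psi]$ with carrier $X+2$. The map $H(X+2)\to X+2$ is constant at $t_0$. The function $QX+Q'X\to\E(c,X+2)$ sends $z\in QX$ to the constant map at $t_{\psi(z)}$, and all of $Q'X$ to the constant map at $t_0$. This algebra determines $\psi$. If $h\colon X\to X'$ satisfies $\psi'\circ Qh=\psi$, then $h+2$ is a homomorphism $[X,\psi]\to[X',\psi']$.

Fix $Y$, and let $\I$ be obtained from $\A/Y$ by adjoining a new initial object, which we regard as the map $0\to Y$. The maps $y+2\colon a+2\to Y+2$ form a cocone indexed by $\I$, and we claim that its nerve is colimiting. By~\eqref{eq:sum}, it suffices to show that each $\E(b_S,\thg)$ with $b\in\A$ takes the $\I$-indexed cocone of maps $y$ to a colimit. For non-empty $S$, it does so over $\A/Y$ by~\eqref{eq:dagger}, and the new object contributes the empty set. For empty $S$, it does so because $\I$ is connected.

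Now let $\varphi\colon Q^\flat Y\to\{0,1\}$. The algebras $[a,\varphi_y]$ and $[0,\emptyset]$ form a diagram indexed by $\I$. By Lemma~\ref{lem:create}, there is a unique structure on $Y+2$ making each $y+2$ a homomorphism. For $z\in Q^\flat Y$, this structure sends $\varepsilon_Y(z)\in QY$ to the constant map at $t_{\varphi(z)}$. So $\varepsilon_Y(z)=\varepsilon_Y(z')$ implies $\varphi(z)=\varphi(z')$, and as $\varphi$ was arbitrary, $\varepsilon_Y$ is injective. If $\psi,\psi'\colon QY\to\{0,1\}$ both restrict along $\varepsilon_Y$ to $\varphi$, then uniqueness gives $[Y,\psi]=[Y,\psi']$, and so $\psi=\psi'$. Thus $\varepsilon_Y$ is surjective.
\end{proof}

We can now prove the converse to Proposition~\ref{prop:eleu}.

\begin{Thm}\label{thm:B}
Let $\E$ be a locally presentable category with arities $\A$. Suppose that either:
\begin{enumerate}[(1)]
\item $\E$ has a zero object; or
\item $\E$ is locally connected, and if some arity is initial then some arity has at least two components.
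\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\A$ is eleutheric;
\item The nervous monads are the monads on $\E$ in some base of functors;
\item The monads with arities $\A$ are the monads on $\E$ in some base of functors;
\item There is a base of functors all of whose monads on $\E$ are nervous;
\item $(FG)^\ast$ is nervous for all induced endofunctors $F$ and $G$ of $\E$.
\end{enumerate}
\end{Thm}
\begin{proof}
Proposition~\ref{prop:eleu} shows that (a) implies (b) and (c). Each of these implies (d), using (N4) for the latter. Any base of functors contains $\E(a,\thg)\cdot b$ for $a,b\in\A$. Every object of $\E$ is a colimit of arities, so by taking colimits the base contains all induced endofunctors. It therefore contains $FG$, and every term of the chain which constructs $(FG)^\ast$. So (d) implies (e).

Assume (e). Call a functor \emph{basic} if it has the form $P=\E(b,G\thg)$ with $b\in\A$ and $G$ induced; we must show that basic functors are induced. If $b$ is initial then $P\cong\E(b,\thg)$, so we need only consider non-initial $b$. Since $P\cdot c$ is the composite of $G$ with $\E(b,\thg)\cdot c$, we know that
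\begin{equation}\label{eq:basic}
\text{$(P\cdot c)^\ast$ is nervous for each basic $P$ and each $c\in\A$.}
\end{equation}

In case (1), apply Lemma~\ref{lem:prod} to $P$ with $c=b$, with $q$ constant at the zero map, and with $(1,0)\colon Y\to Z=Y\times b$. The maps $(0,0)$ and $(0,1)$ from $b$ to $Z$ are distinct, so $P$ is induced.

In case (2), suppose first that every arity is connected, so that~\eqref{eq:dagger} holds trivially. Then $N$ preserves coproducts, hence so does $G$, and hence so does $P$. Thus Lemma~\ref{lem:sum} applies with $Q=P$, $c=b$ and $H=0$.

Otherwise, by the hypothesis in (2), there is an arity $e$ with at least two components. From Lemma~\ref{lem:prod} and~\eqref{eq:basic} we have:
\begin{equation}\label{eq:copointed}
\parbox{0.8\textwidth}{a basic functor is induced if it admits a natural map to $\E(c,\thg)$ for some non-initial arity $c$.}
\end{equation}
Note also that a non-initial object, being a colimit of arities, receives a map from a non-initial arity. We proceed in three steps.

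\smallskip
\emph{Step 1: condition~\eqref{eq:dagger} holds.} Let $b\in\A$ have set of components $K$, and let $S_0\subseteq K$ be non-empty. Choose a non-initial arity $c$ and a map $i\colon c\to b_{S_0}$. The endofunctor $X\mapsto X+\E(c,X)\cdot b$ is induced, so by~\eqref{eq:sum} and~\eqref{eq:copower} the functor
\[
X\mapsto\E\bigl(b,X+\E(c,X)\cdot b\bigr)\cong\sum_{S\subseteq K}\E(b_S,X)\times\E(c,X)^{K\setminus S}\times\E(b_{K\setminus S},b)
\]
is basic. Each summand maps naturally to $\E(c,X)$: by a projection if $S\neq K$, and by restriction along $c\to b_{S_0}\to b$ if $S=K$. So the functor is induced by~\eqref{eq:copointed}, and so is its summand at $S_0$. The projection from that summand to $\E(b_{S_0},X)$ has a natural section, which pairs $h$ with the constant family at $hi$ and the inclusion $b_{K\setminus S_0}\to b$. Thus $\E(b_{S_0},\thg)$ is induced.

\smallskip
\emph{Step 2: if $R\colon\E\to\Set$ and $G\colon\E\to\C$ are induced, then so is the functor $R\cdot G\colon X\mapsto RX\cdot GX$.} Writing $R$ and $G$ as colimits as in Section~\ref{sec:induced}, we reduce to showing that $\E(d,\thg)\times\E(d',\thg)$ is induced for $d,d'\in\A$. This is clear if $d$ or $d'$ is initial, so suppose that neither is. Let $K$ now be the set of components of $e$. By~\eqref{eq:copower}, the functor
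\[
Q=\bigl(\E(d,\thg)+\E(d',\thg)\bigr)^K\times\E(e,e)\cong\E\bigl(e,(\E(d,\thg)+\E(d',\thg))\cdot e\bigr)
\]
is basic. It is a sum of representables $\E(w,\thg)$, where each $w$ is a $K$-indexed coproduct of copies of $d$ and $d'$, and so is not initial. Hence $Q0=\emptyset$, and~\eqref{eq:sum} provides a natural decomposition $Q(X+2)=QX+Q'X$. By Step~1 and~\eqref{eq:basic}, Lemma~\ref{lem:sum} applies with $c=e$ and $H=0$, so $Q$ is induced. For $k\in K$ it has a summand $\E(d,\thg)\times\E(d',\thg)^{K\setminus\{k\}}$. Since $K\setminus\{k\}$ is non-empty, this has $\E(d,\thg)\times\E(d',\thg)$ as a retract.

\smallskip
\emph{Step 3: each basic $P=\E(b,G\thg)$ is induced.} We may assume that the set $K$ of components of $b$ is non-empty. Let $R$ be either $\E(c,\thg)$ or $\E(c,\thg)\times\E(c',\thg)$, where $c$ and $c'$ are non-initial arities. By Step~2, $R$ and $R\cdot G$ are induced. So $R^K\times P\cong\E(b,(R\cdot G)\thg)$ is basic. It projects to $\E(c,\thg)$, and is therefore induced by~\eqref{eq:copointed}; hence so is its retract $R\times P$.

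Let $B=\sum_c\E(c,\thg)$, the sum being over the non-initial arities, and let $\sigma$ be the coequaliser of the two projections $B\times B\rightrightarrows B$. Then $\sigma X$ is empty if $X$ is initial, and is a singleton otherwise. We have just seen that $B$, $B\times B$, $B\times P$ and $B\times B\times P$ are sums of induced functors. So $\sigma$ and $\sigma\times P$ are induced.

If no arity is initial, then $\A/0$ is empty, so $G0=0$ and $P0=\emptyset$; thus $P\cong\sigma\times P$. If some arity is initial, then constant functors are induced. In that case $P$ is induced because it is the pushout of
\[
P0\longleftarrow\sigma\times P0\longrightarrow\sigma\times P,
\]
as one sees by evaluating at initial and at non-initial objects.
\end{proof}

\begin{Rk}
Condition (e) also excludes bases whose $2$-cells are not all the natural transformations. Suppose that a monoidal category acts on $\E$, that every induced endofunctor is the action of some object, and that the free monad on the action of any object is the action of some monoid. If all its monoids act as nervous monads, then (e) holds.
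\end{Rk}

\begin{Ex}
In $\Set$, take the arities $\{0,1,\dots,n\}$ with $n\geqslant2$. The functor $G=(\thg)^n$ is induced, but $\Set(n,G\thg)$ is not, since it is represented by a set of $n^2$ elements. So there is no base of functors for the theories whose operations and equations use at most $n$ variables, although Theorem~\ref{thm:A} applies to them.
\end{Ex}

\section{Variations on the hypotheses}

\subsection{Bases without colimits}
One might hope to avoid Theorem~\ref{thm:B} by weakening the definition in Section~\ref{sec:base}. For connected arities, both of its conditions can be discarded without changing the outcome.

\begin{Prop}\label{prop:connected}
Let $\E$ be locally presentable and locally connected, with connected arities $\A$. If $\A$ is not eleutheric, then some endofunctor of $\E$ underlies both a nervous and a non-nervous monad. The nervous monads are then not the monads in any locally full sub-$2$-category of $\cat{CAT}$, even up to isomorphism.
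\end{Prop}
\begin{proof}
Choose $b\in\A$ and an induced $G$ such that $P=\E(b,G\thg)$ is not induced. Put $F=\E(b,\thg)\cdot b$ and $H=\mathbb N\cdot(1_\E+F+G)$. As $H$ is induced, $H^\ast$ is nervous. As $P$ preserves coproducts and $FG=P\cdot b$, Lemma~\ref{lem:sum} shows that $(FG+H)^\ast$ is not nervous.

The free monad on a coproduct-preserving endofunctor is the sum of its finite iterates. Since $F$ and $G$ preserve coproducts, we may expand each of $H^\ast$ and $(FG+H)^\ast$ as a sum of composites of $F$ and $G$. In both expansions, every finite word in $F$ and $G$, including the empty word, occurs a countably infinite number of times. So the two underlying functors are isomorphic.
\end{proof}

\begin{Ex}
Let $\E$ be directed graphs with the finite directed paths as arities, or globular sets with the globular cardinals; see~\cite{BG}. Let $G$ add to $X$ a reversed copy of each of its $1$-cells. This functor is cocontinuous, and so induced. If $b$ is the path of length two, then $\E(b,G\thg)$ has a summand represented by
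\[
d=(\bullet\longrightarrow\bullet\longleftarrow\bullet).
\]
In an arity, $1$-cells with the same target have the same source, so $d$ is not a retract of an arity. Thus $\A$ is not eleutheric, and Proposition~\ref{prop:connected} applies.
\end{Ex}

\begin{Ex}
For monads with arities, which are explicitly part of Garner's prediction, condition (i) of Section~\ref{sec:base} is already an obstruction. Take $\E=\Set$ and $\A=\{2\}$. The monad $X\mapsto\mathbb Z/2\times X$ has arities $\A$, since $(2\times X)^2\cong4\times X^2$. Suppose that $\W$ contains this monad, satisfies (i), and is closed under isomorphism. By (i), $\W(\E,\E)$ contains $X\mapsto2\times X^2$, and so also
\[
X\mapsto2\times(2\times X^2)\cong(2\times X)^2.
\]
This underlies the monad generated by $2\times(\thg)\dashv(\thg)^2$. That monad does not have arities $\A$, because $(2\times X)^4$ has the summand $X^4$, which is not induced.
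\end{Ex}

\subsection{The initial object}
It is natural to expect that Theorem~\ref{thm:B} holds for all $\E$ and $\A$, or at least for all arities in a presheaf category. We conclude by showing that it does not.

\begin{Prop}
There is a presheaf category with arities which are not eleutheric, but whose nervous monads are precisely the monads in a base of functors.
\end{Prop}
\begin{proof}
Let $M=\{1,g,z\}$ be the monoid in which $g^2=1$ and $z$ is absorbing, and let $\E$ be the category of $M$-sets. Let $D$ be the two-element quotient of $M$ identifying $1$ with $g$. Take $\A=\{0,1,D,M\}$, which is dense because it contains the representable $M$.

By a \emph{wedge}, in $\E$ or in $\Set$, we mean the wide pushout of a non-empty family of monomorphisms with common domain. It is \emph{split} if these are split monomorphisms. As each non-empty arity is cyclic, $N$ preserves wedges, and hence so does every induced functor. An $M$-set $X$ is the coproduct of the fibres of $z\colon X\to zX$. Each fibre is the split wedge under $1$ of its cyclic subobjects, which are isomorphic to arities. So a functor on $\E$ is induced as soon as it preserves split wedges and wedges under $0$: indeed, $\varepsilon$ is invertible at the arities, and its domain and codomain both preserve these colimits.

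To see that $\A$ is not eleutheric, let $G$ be the pushout of the codiagonal and the quotient map in
\[
\E(0,\thg)\cdot M\longleftarrow\E(1,\thg)\cdot M\longrightarrow\E(1,\thg)\cdot D.
\]
Then $G$ is induced, with $G0=M$, and $GX=D$ for non-empty $X$. The functor $P=\E(D,G\thg)$ has one element at $0$ and two at each non-empty $X$. So $P(1+1)$ has two elements while $P1+_{P0}P1$ has three, and $P$ is not induced.

Now let $\W$ consist of the functors $H$, between any of $\E$ and $\Set$, such that:
\begin{enumerate}[(i)]
\item $H$ preserves split wedges; and
\item If $H0$ is empty, then $H$ preserves coproducts.
\end{enumerate}
These include the identities, each $(\thg)\cdot a$ and each $\E(a,\thg)$. They are closed under colimits, since a colimit is empty only if all of its terms are. Condition (i) is clearly stable under composition. For (ii), suppose that $HH'0$ is empty. If $H'0$ is empty, then $H$ and $H'$ both preserve coproducts. If not, then $H'0$ has a global element, so every object maps to it, and $H$ is constantly empty. Thus $\W$ is a base of functors.

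Let $\mathsf T$ be nervous. Since the free algebra functor is cocontinuous, Lemma~\ref{lem:create} shows that $T$ preserves the colimit of a diagram whenever $N$ preserves the colimit of its image under $T$. This applies to split wedges, and, if $T0$ is empty, to wedges under $0$. So $T\in\W$.

Conversely, let $\mathsf T$ be a monad on $\E$ in $\W$. If $T0$ is empty, then $NT$ preserves split wedges and wedges under $0$. So $\mathsf T$ has arities $\A$, and is nervous by (N4). If $T0$ is not empty, consider the monad $T(\thg+1)$, whose algebras are the $\mathsf T$-algebras with a chosen global element. The functor $(\thg)+1$ takes both split wedges and wedges under $0$ to split wedges. So $NT(\thg+1)$ is induced, and $T(\thg+1)$ is nervous by (N4). A global element of $T0$ equips every $\mathsf T$-algebra naturally with a global element, and thereby exhibits $\mathsf T$ as a retract of $T(\thg+1)$ in the category of monads. By (N2), $\mathsf T$ is nervous.
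\end{proof}

\end{document}
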